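\documentclass[11pt, a4paper]{article}

\usepackage[textwidth=6.5in, textheight=9.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\br}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Conformal invariance of the bounded transform \\ in unbounded KK-theory: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Masters and Rennie that a conformal transformation of higher order unbounded Kasparov modules changes the bounded transform by a locally compact operator. The difference of the bounded transforms, suitably localised, solves a Sylvester equation whose right-hand side is of lower order, and one integral estimates the solution. No additional hypotheses are needed, and no commutator estimate or interpolation theorem is assumed. We also recover the multiplicative perturbation estimates behind the theorem, and its singular and group-equivariant forms.
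\end{abstract}

{\small \tableofcontents}

\section{Introduction}

In this paper we give an elementary proof that the bounded transform $F_D = D(1+D^2)^{-1/2}$ of an unbounded Kasparov module is unchanged, up to locally compact operators, by conformal transformations.

The model for such a transformation is a conformal change of metric on a spin manifold, which replaces the Dirac operator $D$ by $k^{-1/2} D k^{-1/2}$. On a closed manifold the two bounded transforms have the same principal symbol, and B\"ar \cite{Bar} showed that the resulting Fredholm module determines the conformal class. Noncommutative rescalings $D \leadsto kDk$ are among the twisted spectral triples of Connes and Moscovici \cite{CM}, whose bounded transforms are controlled by a Lipschitz regularity assumption. Kaad \cite{Kaad} dispensed with that assumption by means of his modular transform. He showed in particular that rescaling a unital spectral triple by a positive invertible element of its algebra preserves the KK-class.

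Masters and Rennie \cite{MR} treat cycles of any order on Hilbert modules. Their conformal factor $\mu$ need not be normal or preserve the domain of $D$, and the new operator has to agree with $\mu D \mu^*$ only locally and up to lower order terms. Their main theorem \cite[Theorem 2.11]{MR}, which is Theorem \ref{thm:main} below, reads as follows.

\begin{theorem*}
Suppose that $(A, E_B, D_1)$ and $(A, E'_B, D_2)$ are cycles of order $\frac{1}{1-\alpha}$ and that $(U,\mu)$ is a conformal transformation from the first to the second. Then $(U^* F_{D_2} U - F_{D_1}) a$ is compact for every $a \in A$. In particular, the two bounded transforms have the same class in $KK(A,B)$.
\end{theorem*}

The only earlier proof of this statement known to us is that of \cite[\S\S2.2--2.3, Appendix A.1]{MR}. It inserts a long resolvent identity, justified by bounded approximation and strong resolvent convergence, into the integral formula for $(1+D^2)^{-1/2}$. It also uses an interpolation theorem for fractional powers on Hilbert modules, and it quotes the higher order version \cite[Appendix A]{GM} of the commutator estimate of Baaj and Julg \cite{BJ}.

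We replace these ingredients with Lemma \ref{lem:sylvester}. To see the idea, suppose that $D$ and $D' = \mu D \mu^*$ are invertible, with phases $F$ and $F'$, and put $N = \mu |D| \mu^*$. Formally,
\[ |D'| (F' - F) + (F' - F) N = (D' - F N) - F' (D' F - N) . \]
If $\mu$ nearly commutes with $F$, the right-hand side is of lower order. Since $|D'|$ and $N$ are both positive, the two terms on the left cannot cancel, and so $F' - F$ has negative order.

In \S\ref{sec:prelim} we define `lower order' by an inequality which is visibly stable under the operations we need; this is what makes interpolation unnecessary. In \S\ref{sec:sylvester} we prove the rigorous form of the argument above. Its case $\mu = 1$ is the Baaj--Julg estimate. A second application, in \S\ref{sec:mult}, proves the theorem, together with the quantitative bound obtained in the original proof. The remainder of the paper is not needed for the main theorem. It recovers the multiplicative perturbation theorem \cite[Theorem 2.38]{MR} and the singular case in \S\ref{sec:further}, and the following result \cite[Theorem 3.21]{MR} in \S\ref{sec:group}.

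\begin{theorem*}
If a higher order cycle is conformally equivariant for a locally compact group $G$, then its bounded transform is a $G$-equivariant Kasparov module.
\end{theorem*}

We do not revisit the applications of these estimates in \cite{MR} to the logarithmic transform, quantum groups and conformally generated cycles.

Our tools are borrowed from other parts of operator theory. Sylvester equations were used to compare spectral subspaces by Davis and Kahan \cite{DK}; see \cite{GV} for relative bounds with unbounded coefficients. The closest antecedent of the identity above is Li's perturbation theory for the unitary polar factor of a matrix \cite{Li95, Li97}, which covers multiplicative perturbations. The semigroup solution of the Sylvester equation goes back to Heinz \cite{Heinz}. Our notion of lower order is subordination in the sense of Krein \cite{Krein}, and the way it passes to the solution is familiar from Da Prato and Grisvard \cite{DG}. The comparison operator $\mu (1+D^2)^{1/2} \mu^*$ and localisation by triple products are taken from \cite{MR}. No result of these works is assumed in the proofs.

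\section{Conformal transformations}

Let $E$ be a right Hilbert module over a C*-algebra $B$, with inner product $(\cdot \mid \cdot)$, adjointable operators $\End^*(E)$ and compact operators $\End^0(E)$. We use the basic theory of self-adjoint regular operators and their continuous functional calculus \cite[Chapters 9--10]{Lance}. For such an operator $D$, put $\br{D} = (1+D^2)^{1/2}$ and $F_D = D \br{D}^{-1}$. Then $F_D$ preserves $\dom D = \dom \br{D}$, and on this domain
\begin{equation}
\label{eq:polar}
F_D \br{D} = \br{D} F_D = D , \qquad F_D D = D F_D = \br{D} - \br{D}^{-1} .
\end{equation}
We fix $0 \leq \alpha < 1$ and abbreviate $(\mu^{-1})^*$ to $\mu^{-1*}$.

\begin{definition}
\cite[Definitions 2.2, 2.3]{MR}
An operator $x \in \End^*(E)$ belongs to $\Lip^*_\alpha(D)$ if it preserves $\dom D$ and both $[D,x] \br{D}^{-\alpha}$ and $\br{D}^{-\alpha} [D,x]$ have adjointable extensions. A \emph{cycle} $(A, E_B, D)$ \emph{of order} $\frac{1}{1-\alpha}$ is an $A$-$B$-correspondence $E$ with a self-adjoint regular operator $D$, such that $A$ acts by operators in the norm closure of $\Lip^*_\alpha(D)$ and $(1+D^2)^{-1} A \subseteq \End^0(E)$.
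\end{definition}

\begin{definition}
\label{def:conformal}
\cite[Definition 2.9]{MR}
Let $D$ and $D'$ be self-adjoint regular operators on $E$ and let $\mu \in \End^*(E)$ be invertible. For $a \in \End^*(E)$, write
\[ S_a = a \mu , \qquad T_a = a \mu^{-1*} , \qquad R_a = D' T_a - S_a D = (D' a - a \mu D \mu^*) \mu^{-1*} . \]
Let $\mathscr{M}(D, D', \mu)$ be the space of those $a$ for which $a, S_a, T_a \in \Lip^*_\alpha(D)$, the operator $R_a$ is defined on $\dom D$, and $R_a \br{D}^{-\alpha}$ and $\br{D'}^{-\alpha} R_a$ are bounded.

A \emph{conformal transformation} from $(A, E_B, D_1)$ to $(A, E'_B, D_2)$ consists of a unitary $U : E \to E'$ intertwining the actions of $A$ and an invertible $\mu \in \End^*(E)$ such that
\[ A \subseteq \overline{\Span}(A \mathscr{M}) \cap \overline{\Span}(\mathscr{M} A) , \qquad \text{where } \mathscr{M} = \mathscr{M}(D_1, U^* D_2 U, \mu) . \]
\end{definition}

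That $R_a$ is defined on $\dom D$ means that $T_a \dom D \subseteq \dom D'$. This is the usual convention for bounded commutators. It is implicit in \cite[Definition 2.9]{MR} and is used in the proof given there. For even cycles, the modules are graded, $D_1$ and $D_2$ are odd, and $U$, $\mu$ and the action of $A$ are even. Our arguments make no reference to the grading.

We prove the following in \S\ref{sec:mult}.

\begin{theorem}
\label{thm:main}
\cite[Theorem 2.11]{MR}
Suppose that $(A, E_B, D_1)$ and $(A, E'_B, D_2)$ are cycles of order $\frac{1}{1-\alpha}$ and that $(U,\mu)$ is a conformal transformation from the first to the second. Then
\[ (U^* F_{D_2} U - F_{D_1}) A \subseteq \End^0(E) . \]
In particular, $(A, E_B, F_{D_1})$ and $(A, E'_B, F_{D_2})$ have the same class in $KK(A,B)$.
\end{theorem}

\subsection{Technical preliminaries}
\label{sec:prelim}

From now on, $D$ and $D'$ are arbitrary self-adjoint regular operators on $E$, with bounded transforms $F$ and $F'$, and $\mu \in \End^*(E)$ is invertible. We fix any $\gamma \in (0,1)$ with $\gamma \geq \alpha$. The letter $C$ stands for a constant which may change from line to line.

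We recall why $\mu D \mu^*$, with domain $\mu^{-1*} \dom D$, is self-adjoint and regular. It is closed, densely defined and symmetric, and $\mu D \mu^* \pm i = \mu (D \pm i k) \mu^*$ with $k = (\mu^* \mu)^{-1}$. The operator $D \pm i k$ differs from $D \pm i \|k\|$ by an operator of norm less than $\|k\|$, so it is surjective by a Neumann series.

\begin{definition}
For linear maps $R, R' : \dom D \to E$, we write $R \approx R'$ if, for some $C$,
\[ \| (R - R') \xi \| \leq C \| \br{D} \xi \|^{\gamma} \| \xi \|^{1-\gamma} \qquad (\xi \in \dom D) . \]
For $x, x' \in \End^*(E)$, we write $x \equiv x'$ if $x \br{D} \approx x' \br{D}$.
\end{definition}

Both are equivalence relations compatible with linear combinations. They express equality up to lower order terms, for operators of order one and of order zero in $D$ respectively.

\begin{lemma}
\label{lem:rules}
Let $x, y \in \End^*(E)$.
\begin{enumerate}
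\item If $y \dom D \subseteq \dom D'$, then $\br{D'}^{\alpha} y \approx 0$. In particular, $R \approx 0$ whenever $R$ or $R \br{D}^{-\alpha}$ is bounded.
\item If $R \approx 0$ and $y \dom D \subseteq \dom D$, then $x R y \approx 0$. In particular, $x \equiv 0$ if and only if $x D \approx 0$.
\item If $x \equiv 0$ and $\br{D}^{-1} y$ is compact, then $x y$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For $\lambda \geq 1$ and $s > 0$ we have $\lambda^\alpha \leq \lambda^\gamma \leq s^\gamma + s^{\gamma - 1} \lambda$. Given $0 \neq \eta \in \dom D'$, the functional calculus and the choice $s = \| \br{D'} \eta \| / \| \eta \|$ yield
\[ \| \br{D'}^\alpha \eta \| \leq 2 \| \br{D'} \eta \|^\gamma \| \eta \|^{1-\gamma} . \]
Take $\eta = y \xi$, and note that $\| \br{D'} y \xi \| \leq C \| \br{D} \xi \|$ by the closed graph theorem. The second assertion follows from the case $D' = D$, $y = 1$.

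2. In the same way $\| \br{D} y \xi \| \leq C \| \br{D} \xi \|$, which gives the first assertion. For the second, take $y = F$ and use \eqref{eq:polar}.

3. Evaluating $x \br{D} \approx 0$ on the vectors $\br{D}^{-1} z \eta$, for $\eta \in E$, gives
\begin{equation}
\label{eq:small}
\| x z \| \leq C \| z \|^\gamma \| \br{D}^{-1} z \|^{1-\gamma} \qquad (z \in \End^*(E)) .
\end{equation}
Take $z = y (1 - u_\lambda)$, where $(u_\lambda)$ is an approximate unit for $\End^0(E)$. We find that the compact operators $x y u_\lambda$ converge to $x y$ in norm.
\end{proof}

\subsection{A Sylvester equation}
\label{sec:sylvester}

In the next lemma, $V_0$ and $V_1$ are substitutes for $y (\mu^* \mu)^{-1}$ and $y F (\mu^* \mu)^{-1}$ which respect domains.

\begin{lemma}
\label{lem:sylvester}
Let $y, V_0, V_1 \in \End^*(E)$. Suppose that, for $j = 0, 1$,
\begin{equation}
\label{eq:hyp}
V_j \dom D \subseteq \dom D' , \qquad D' V_j \approx y F^j D , \qquad V_j \mu^* \mu \equiv y F^j .
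\end{equation}
Then $F' y \equiv y F$.
\end{lemma}
\begin{proof}
Put $M = \mu^* \mu \br{D}$ and $X = F' V_0 - V_1$. Since $X M \approx (F' y - y F) \br{D}$, we must show that $X M \approx 0$. By \eqref{eq:polar} and \eqref{eq:hyp},
\[ D' V_0 \approx y D \approx V_1 M , \qquad D' V_1 \approx y \br{D} \approx V_0 M . \]
The operator $X$ maps $\dom D$ into $\dom D'$, and \eqref{eq:polar} for $D'$ gives
\begin{equation}
\label{eq:sylvester}
Z := \br{D'} X + X M = (D' V_0 - V_1 M) - F' (D' V_1 - V_0 M) - \br{D'}^{-1} V_1 \approx 0 .
\end{equation}

We now estimate $X$ in terms of $Z$. We have $M = \mu^* N \mu^{-1*}$, where $N = \mu \br{D} \mu^*$ is positive, self-adjoint and regular. For $t > 0$, let $W_t = \mu^* e^{-tN} \mu^{-1*}$. By the functional calculus for $N$, the operator $W_t$ maps $E$ into $\dom D$, commutes with $M$, has norm derivative $-M W_t$, tends strongly to $1$ as $t \to 0$, and satisfies
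\begin{equation}
\label{eq:semigroup}
\| M^k W_t \| \leq C t^{-k} \qquad (k = 0, 1, 2) .
\end{equation}
Let $0 \neq \xi \in \dom D$. The function $t \mapsto e^{-t \br{D'}} X W_t M \xi$ tends to $X M \xi$ as $t \to 0$ and to $0$ as $t \to \infty$. Its derivative is $- e^{-t \br{D'}} Z W_t M \xi$, so
\[ \| X M \xi \| \leq \int_0^\infty \| Z W_t M \xi \| \, dt . \]
With $m(t) = \min \{ \| M \xi \|, t^{-1} \| \xi \| \}$, the bounds \eqref{eq:semigroup} give
\[ \| W_t M \xi \| \leq C m(t) , \qquad \| \br{D} W_t M \xi \| \leq C \| M W_t M \xi \| \leq C t^{-1} m(t) . \]
Because $Z \approx 0$, the integrand is therefore at most $C t^{-\gamma} m(t)$. Splitting the integral at $t = \| \xi \| / \| M \xi \|$, we obtain
\[ \| X M \xi \| \leq C \int_0^\infty t^{-\gamma} m(t) \, dt = \frac{C}{\gamma (1 - \gamma)} \| M \xi \|^\gamma \| \xi \|^{1-\gamma} . \]
As $\| M \xi \| \leq \| \mu \|^2 \| \br{D} \xi \|$, this shows that $X M \approx 0$.
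\end{proof}

The first consequence is a form of the Baaj--Julg estimate. Let
\[ \mathscr{D} = \{ x \in \End^*(E) \mid x \dom D \subseteq \dom D \text{ and } D x \approx x D \} . \]

\begin{corollary}
\label{cor:commutator}
The set $\mathscr{D}$ is an algebra containing $F$, the elements of $\Lip^*_\alpha(D)$, and their adjoints. For $x \in \mathscr{D}$ we have $F x \equiv x F$. The relation $\equiv$ is preserved by left multiplication by $\End^*(E)$ and by right multiplication by $\mathscr{D}$.
\end{corollary}
\begin{proof}
For $x, x' \in \mathscr{D}$, Lemma \ref{lem:rules}(2) gives $D x x' \approx x D x' \approx x x' D$. It also gives $w z x D \approx w z D x \approx 0$ when $z \equiv 0$ and $w \in \End^*(E)$, which is the last assertion. By \eqref{eq:polar} and Lemma \ref{lem:rules}(1), $\mathscr{D}$ contains $F$ and $\Lip^*_\alpha(D)$. If $x \in \Lip^*_\alpha(D)$ and $Q$ is the adjointable extension of $\br{D}^{-\alpha} [D, x]$, then
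\[ (x^* \eta \mid D \xi) = (x^* D \eta - Q^* \br{D}^\alpha \eta \mid \xi) \qquad (\xi, \eta \in \dom D) . \]
Since $D$ is self-adjoint, $x^*$ preserves $\dom D$ and $[D, x^*] = - Q^* \br{D}^\alpha \approx 0$.

Finally, for $x \in \mathscr{D}$, Lemma \ref{lem:sylvester} applies with $D' = D$, $\mu = 1$, $y = x$ and $V_j = x F^j$. It gives $F x \equiv x F$.
\end{proof}

\subsection{Multiplicative perturbations}
\label{sec:mult}

\begin{theorem}
\label{thm:estimate}
For all $a, b, c \in \mathscr{M}(D, D', \mu)$, we have $(F' - F) a b^* c \mu \equiv 0$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:commutator}, the operators $S_a, T_a, S_b, T_b, S_c, T_c$ and their adjoints lie in $\mathscr{D}$. Let $\xi, \eta \in \dom D$. Substituting $S_b D = D' T_b - R_b$ and $S_c D = D' T_c - R_c$, and using the symmetry of $D'$, we find that
\begin{align*}
(\eta \mid (T_b^* S_c D - D S_b^* T_c) \xi)
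& = (T_b \eta \mid S_c D \xi) - (S_b D \eta \mid T_c \xi) \\
& = (\br{D'}^{-\alpha} R_b \eta \mid \br{D'}^{\alpha} T_c \xi) - (T_b \eta \mid R_c \xi) .
\end{align*}
By Lemma \ref{lem:rules}(1), this has norm at most $C \| \eta \| \| \br{D} \xi \|^\gamma \| \xi \|^{1-\gamma}$. Taking the supremum over $\| \eta \| \leq 1$ gives $T_b^* S_c D \approx D S_b^* T_c \approx S_b^* T_c D$, that is, $T_b^* S_c \equiv S_b^* T_c$. Since $a b^* = S_a T_b^*$, it follows that
\begin{equation}
\label{eq:swap}
y := a b^* c \mu = S_a T_b^* S_c \equiv S_a S_b^* T_c .
\end{equation}

For $j = 0, 1$, put $V_j = a b^* F^j T_c = T_a S_b^* F^j T_c$. This maps $\dom D$ into $\dom D'$. Using in turn $R_a \approx 0$, $S_b^* F^j T_c \in \mathscr{D}$, $F T_c \equiv T_c F$ and \eqref{eq:swap}, we obtain
\[ D' V_j \approx S_a D S_b^* F^j T_c \approx S_a S_b^* F^j T_c D \approx S_a S_b^* T_c F^j D \approx y F^j D . \]
Since $T_c \mu^* \mu = S_c$ and $F S_c \equiv S_c F$, we also have
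\[ V_j \mu^* \mu = a b^* F^j S_c \equiv y F^j . \]
Lemma \ref{lem:sylvester} now gives $F' y \equiv y F$, and $y F \equiv F y$ because $y \in \mathscr{D}$.
\end{proof}

\begin{corollary}
\label{cor:compact}
If $a \in \mathscr{M}(D, D', \mu)$, $e \in \End^*(E)$ and $(1 + D^2)^{-1} e$ is compact, then $(F' - F) a e$ is compact.
\end{corollary}
\begin{proof}
We may assume that $\| a \| \leq 1$. Let $a_n = a - a (1 - (a^* a)^2)^n$. Then
\[ \| a - a_n \| \leq \sup_{0 \leq s \leq 1} s (1 - s^4)^n \to 0 . \]
Each $a_n$ is a linear combination of the operators
\[ a (a^* a)^k = (a a^* a \mu) \, T_a^* a (a^* a)^{k-2} \in a a^* a \mu \, \mathscr{D} \qquad (k \geq 2) , \]
so $(F' - F) a_n \equiv 0$ by Theorem \ref{thm:estimate} and Corollary \ref{cor:commutator}. The operator $\br{D}^{-1} e$ is compact because $e^* \br{D}^{-2} e$ is. By Lemma \ref{lem:rules}(3), $(F' - F) a_n e$ is compact, and we let $n \to \infty$.
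\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Corollary \ref{cor:compact} with $D = D_1$ and $D' = U^* D_2 U$, so that $F' = U^* F_{D_2} U$. It shows that $(F' - F) \mathscr{M} A \subseteq \End^0(E)$. As $A \subseteq \overline{\Span}(\mathscr{M} A)$, the first assertion follows. The line segment from $F$ to $F'$ is then an operator homotopy, so the classes agree.
\end{proof}

\subsection{Quantitative bounds and the singular case}
\label{sec:further}

The estimates of \cite{MR} are stated in terms of powers of $\br{D}$. They follow from ours by the next observation.

\begin{lemma}
\label{lem:powers}
If $x \equiv 0$, then $x \br{D}^\beta$ is bounded for every $\beta < 1 - \gamma$.
\end{lemma}
\begin{proof}
For $\xi \in \dom D$ we have $\Gamma(1 - \beta) \br{D}^\beta \xi = \int_0^\infty t^{-\beta} \br{D} e^{-t \br{D}} \xi \, dt$. By hypothesis,
\[ \| x \br{D} e^{-t \br{D}} \xi \| \leq C t^{-\gamma} e^{-(1 - \gamma) t} \| \xi \| , \]
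and this is integrable against $t^{-\beta} dt$.
\end{proof}

We may take $\gamma = \alpha$ if $\alpha > 0$, and $\gamma$ arbitrarily small if $\alpha = 0$. Theorem \ref{thm:estimate} therefore shows that
\[ (F' - F) a b^* c \mu \br{D}^\beta \]
is bounded for all $\beta < 1 - \alpha$, which is the bound reached in the proof of \cite[Theorem 2.11]{MR}. The multiplicative perturbation theorem on which that proof rests has different hypotheses. We did not need it, but it too is a case of Lemma \ref{lem:sylvester}.

\begin{theorem}
\cite[Theorem 2.38]{MR}
Let $D' = \mu D \mu^*$ and let $a \in \End^*(E)$ preserve $\dom D'$. Assume that $[D', a] \mu^{-1*} \br{D}^{-\alpha}$ is bounded, and that $[F, x] \br{D}^{1 - \alpha}$ is bounded for each $x \in \{ \mu^{-1} a \mu, \mu^* a \mu, a \mu \}$. Then $(F' - F) a \mu \br{D}^\beta$ is bounded for every $\beta < 1 - \alpha$.
\end{theorem}
\begin{proof}
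By Lemma \ref{lem:rules}(1), $D' T_a \approx S_a D$, and $F x \equiv x F$ for the three operators $x$. Put $V_j = \mu^{-1*} F^j \mu^* T_a$, which maps $\dom D$ into $\mu^{-1*} \dom D = \dom D'$. Then
\[ D' V_j = \mu F^j \mu^{-1} D' T_a \approx \mu F^j (\mu^{-1} a \mu) D \approx a \mu F^j D , \qquad V_j \mu^* \mu = \mu^{-1*} F^j (\mu^* a \mu) \equiv a \mu F^j . \]
Lemma \ref{lem:sylvester} gives $F' a \mu \equiv a \mu F \equiv F a \mu$. Now apply Lemma \ref{lem:powers}, with $\gamma < 1 - \beta$.
\end{proof}

\begin{remark}
A \emph{singular} conformal transformation \cite[\S2.5]{MR} has a family $(\mu_i)_{i \in I}$ of conformal factors. Its definition implies that $A$ lies in the closed span of the sets $\mathscr{M}(D_1, U^* D_2 U, \mu_i) A$. Applying Corollary \ref{cor:compact} for each $i$ gives the conclusion of Theorem \ref{thm:main} in this case also.
\end{remark}

\section{Group-equivariant KK-theory}
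\label{sec:group}

Let $G$ be a locally compact group and let $(A, E_B, D)$ be a cycle of order $\frac{1}{1-\alpha}$. Suppose that $E$ is a $G$-equivariant correspondence, with strongly continuous action $(U_g)_{g \in G}$. Put $D_g = U_g D U_g^{-1}$ and
\[ Y_g = F_{D_g} - F = U_g F U_g^{-1} - F . \]
The Kasparov module $(A, E_B, F)$ is \emph{$G$-equivariant} \cite{Kasparov} if $g \mapsto Y_g e$ is a norm-continuous map into $\End^0(E)$ for each $e \in A$.

\begin{definition}
\cite[Definition 3.19]{MR}
Let $(\mu_g)_{g \in G} \subseteq \End^*(E)$ be a $*$-strongly continuous family of invertible operators, even if $E$ is graded. As in the proof of \cite[Theorem 3.21]{MR}, this is understood to include the continuity of $g \mapsto \mu_g^{-1}$. Let $\mathscr{Q}$ consist of the $a \in \Lip^*_\alpha(D)$ with the following property. For both $x_g = a \mu_g$ and $x_g = a \mu_g^{-1*}$, we have $x_g \dom D \subseteq \dom D \cap \dom D_g$, and
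\begin{gather*}
[D, x_g] \br{D}^{-\alpha} , \qquad \br{D}^{-\alpha} [D, x_g] , \\
(D_g a - a \mu_g D \mu_g^*) \mu_g^{-1*} \br{D}^{-\alpha} , \qquad \br{D_g}^{-\alpha} (D_g a - a \mu_g D \mu_g^*)
\end{gather*}
extend to $*$-strongly continuous families in $\End^*(E)$. The cycle is \emph{conformally equivariant} if $A \subseteq \overline{\Span}(A \mathscr{Q}) \cap \overline{\Span}(\mathscr{Q} A)$ for some such $(\mu_g)_{g \in G}$.
\end{definition}

\begin{theorem}
\cite[Theorem 3.21]{MR}
If $(A, E_B, D)$ is conformally equivariant, then $(A, E_B, F)$ is $G$-equivariant.
\end{theorem}
\begin{proof}
Since $\| Y_g \| \leq 2$ and $A \subseteq \overline{\Span}(\mathscr{Q} A)$, it suffices to consider $g \mapsto Y_g a e$ for $e \in A$ and $a \in \mathscr{Q}$ with $\| a \| \leq 1$. We may further replace $a$ by the approximants $a_n$ from the proof of Corollary \ref{cor:compact}. As $a \in \mathscr{M}(D, D_g, \mu_g)$, that proof gives $Y_g a_n \equiv 0$ for every $g$.

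The constant in this relation depends only on $n$, $\gamma$, and upper bounds for $\| \mu_g^{\pm 1} \|$ and the norms of the operators required to be bounded by the condition $a \in \mathscr{M}(D, D_g, \mu_g)$. Indeed, the only inexplicit constants came from the closed graph theorem in Lemma \ref{lem:rules}. We applied it only to operators $y$ satisfying a relation $D' y \approx z D$, with $z$ bounded and possibly $D' = D$. If that relation holds with constant $C$, then
\[ \| \br{D'} y \xi \| \leq \| y \xi \| + \| D' y \xi \| \leq (\| y \| + \| z \| + C) \| \br{D} \xi \| . \]
By the uniform boundedness principle, \eqref{eq:small} therefore holds for $x = Y_g a_n$ with a single constant as $g$ ranges over any compact set.

It follows that $Y_g a_n e u_\lambda \to Y_g a_n e$ in norm, locally uniformly in $g$, where $(u_\lambda)$ is an approximate unit for $\End^0(E)$. The family $(Y_g)$ is bounded and strongly continuous, so $g \mapsto Y_g k$ is norm-continuous into $\End^0(E)$ for every rank-one operator $k$, and hence for every compact $k$. Taking $k = a_n e u_\lambda$ completes the proof.
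\end{proof}

\end{document}
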